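\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{The hyperbolic Regge symmetry comes from a half-turn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mohanty's theorem that hyperbolic tetrahedra related by a
Regge symmetry are scissors congruent. The symmetry is realized by keeping two face
planes in place and applying a half-turn to the other two. The same half-turn carries
out the scissors congruence, by exchanging two ideal tetrahedra.
\end{abstract}

\maketitle

\section{Introduction}

A Regge symmetry changes four of the six dihedral angles of a tetrahedron by a linear
rule. To state the rule, let $T$ have vertices $v_1,v_2,v_3,v_4$, let $F_i$ be the plane of
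the face opposite $v_i$, and let $\theta_{ij}$ be the dihedral angle between $F_i$ and
$F_j$. Indices are always read modulo $4$.

\begin{defn}\label{d:regge}
Put $s=(\theta_{12}+\theta_{23}+\theta_{34}+\theta_{41})/2$. Then $R(T)$ is the
tetrahedron with dihedral angles
\[
\theta^*_{13}=\theta_{13},\qquad \theta^*_{24}=\theta_{24},\qquad
\theta^*_{i,i+1}=s-\theta_{i,i+1}\quad(i=1,2,3,4).
\]
The group of \emph{Regge symmetries} is generated by the involution $R$ and the
renumberings of the vertices.
\end{defn}

The three choices of the distinguished pair of opposite edges give the maps called $R_a$,
$R_b$, $R_c$ in \cite{Mohanty}.

These transformations originate in the theory of $6j$-symbols. Roberts \cite{Roberts}
observed that for Euclidean tetrahedra they preserve volume and Dehn invariant, and hence,
by Sydler's theorem, the scissors congruence class. No analogue of Sydler's theorem is
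known in $\HH$, and Mohanty \cite{Mohanty} settled the hyperbolic case by a construction.
She starts from Leibon's discovery that two copies of $T$ are equivalent to two ideal
octahedra. She triangulates the octahedra, finds the resulting angles from a quadratic
equation, cuts each of the eight tetrahedra into three pieces, permutes the pieces, and
identifies the outcome by its angles. Doyle and Leibon \cite{DL} recut the same octahedra
within a theory of generalized tetrahedra, and obtain a larger group of symmetries.
Akopyan and Izmestiev \cite{AI} and Rudenko \cite{Rudenko} have since explained the Regge
symmetry by confocal conics and by rational elliptic surfaces; the elementary argument of
\cite{AI} gives equality of volumes, but not scissors congruence.

Our proof keeps the two octahedra of \cite{Mohanty,DL} and the plan of recutting them. The
new ingredient is a direct construction of $R(T)$ from $T$, which makes the recutting
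evident. We never need the angles of the octahedra, a volume formula, or analytic
continuation.

\subsection{Outline of the proof}
Prolong the sides of the cycle $v_1v_2v_3v_4$ forward to ideal points $p_1,p_2,p_3,p_4$.
Some half-turn $\rho$ exchanges $p_1$ with $p_3$ and $p_2$ with $p_4$. The exterior angle
theorem for Euclidean triangles shows that
\[
F_1,\ \rho F_2,\ F_3,\ \rho F_4\quad\text{are the face planes of } R(T).
\]
One of the two octahedra of $T$ has equator $p_1p_2p_3p_4$, with one pole at an end of
$F_1\cap F_3$ and the other at an end of $F_2\cap F_4$. Passing to $R(T)$ leaves the first
pole alone and applies $\rho$ to the second. Thus the octahedron is cut along its equator
and reglued by $\rho$, much as in the mutation of hyperbolic manifolds \cite{Ruberman}.

Section~\ref{s:warm} fixes conventions, \S\ref{s:extend} describes $T$ in terms of the
points $p_i$, and \S\ref{s:regge} contains the theorem. The tetrahedron $T$ is compact
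until \S\ref{s:hyper}, where ideal and hyperideal vertices are added.

\section{Warm-up: sums of oriented tetrahedra}\label{s:warm}

Consider integer combinations of indicator functions of tetrahedra in $\HH$ with finite or
ideal vertices, ignoring sets of measure zero. Identifying each such function with its
images under isometries gives the scissors congruence group $\PP$. We use the same letter
for a polyhedron and its class. The following general facts, on which \cite{Mohanty} also
rests, are the only results about $\PP$ that we quote.
\begin{enumerate}
\item[(F1)] Compact polyhedra with the same class in $\PP$ are scissors congruent.
Indeed, allowing ideal vertices does not change the group \cite{DS}, and stable scissors
congruence implies scissors congruence by Zylev's theorem \cite{Sah}.
\item[(F2)] The group $\PP$ has no elements of order $2$ (\cite{Dupont}; see also
\cite[Theorem~1.6]{Neumann}).
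\end{enumerate}

Write $[a,b,c,d]$ for plus or minus the tetrahedron $abcd$, according to its orientation,
and for zero if the four points are coplanar. This symbol is alternating. Its class is
preserved by orientation preserving isometries and negated by the others. In the Klein
model, any five points satisfy the usual boundary relation
\begin{equation}\label{e:five}
[x,y,a,b]+[x,y,b,c]+[x,y,c,a]=[x,a,b,c]-[y,a,b,c],
\end{equation}
which is an identity between signed indicator functions on $\mathbb{R}^3$. In particular,
an edge can be split at any point of its line:
\begin{equation}\label{e:split}
[x,y,a,b]+[x,y,b,c]=[x,y,a,c]\qquad\text{if $a,b,c$ are collinear.}
\end{equation}

We call $\sum_i[x,y,p_i,p_{i+1}]$ the \emph{octahedron} with poles $x,y$ and equator
$p_1p_2p_3p_4$. No convexity is assumed. Here is the move that we shall perform on it.

\begin{lem}\label{l:reglue}
If an orientation preserving isometry $\rho$ satisfies $\rho p_i=p_{i+2}$ for all $i$, then
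\[
\sum_i[\rho x,y,p_i,p_{i+1}]=\sum_i[x,y,p_i,p_{i+1}]\quad\text{in }\PP.
\]
\end{lem}

\begin{proof}
Apply \eqref{e:five} to the triangles $p_1p_2p_3$ and $p_3p_4p_1$ and add:
\[
\sum_i[x,y,p_i,p_{i+1}]=[x,p_1,p_2,p_3]+[x,p_3,p_4,p_1]-[y,p_1,p_2,p_3]-[y,p_3,p_4,p_1].
\]
Since $\rho$ exchanges these triangles, moving the first two tetrahedra on the right by
$\rho$ has the effect of replacing $x$ by $\rho x$.
\end{proof}

\section{Extending the edges of a tetrahedron to infinity}\label{s:extend}

Let $v_{ij}$ be the forward ideal endpoint of the line directed from $v_i$ to $v_j$. Put
\[
p_i=v_{i,i+1},\qquad x=v_{13},\qquad y=v_{24},
\]
and let $p_i'$, $x'$, $y'$ be the other ends of the same lines.

\subsection{The two octahedra}
If $(v_1,v_2,v_3,v_4)$ is positively oriented, set
\[
O(T)=\sum_i[x,y,p_i,p_{i+1}],\qquad O'(T)=\sum_i[x',y',p'_i,p'_{i+1}].
\]
Otherwise take the negatives of these sums. Both classes then depend only on the numbered
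tetrahedron $T$ up to isometry. The next identity is Leibon's \cite{Mohanty,DL}, and the
cancellation of mirror images in its proof is taken from \cite{DL}.

\begin{lem}\label{l:double}
$2T=O(T)+O'(T)$ in $\PP$.
\end{lem}

\begin{proof}
We may assume that $T$ is positively oriented. Splitting the edge $v_1v_3$ at $x$ and the
edge $v_2v_4$ at $y$ by \eqref{e:split} gives $T=\sum_i[x,y,v_i,v_{i+1}]$. Now sum
\eqref{e:five} over the four triangles $(a,b,c)=(v_i,p_{i-1},p_i)$. Since
\[
[x,y,v_{i+1},p_i]+[x,y,p_i,v_i]=-[x,y,v_i,v_{i+1}],
\]
the left sides add up to $O(T)-T$. The $i$th triangle lies in the plane
$v_{i-1}v_iv_{i+1}$, which contains $y$ for odd $i$ and $x$ for even $i$. So four terms on
the right vanish, leaving
\begin{equation}\label{e:corners}
O(T)-T=[x,v_1,p_4,p_1]-[y,v_2,p_1,p_2]+[x,v_3,p_2,p_3]-[y,v_4,p_3,p_4].
\end{equation}
The same formula holds for $O'(T)-T$, with primes on the ideal points. The point reflection
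in $v_i$ reverses orientation and exchanges the ends of every line through $v_i$. Hence the
$i$th terms of the two formulas cancel.
\end{proof}

\subsection{Cutting $T$ out of an ideal tetrahedron}\label{s:coords}
Represent finite and ideal points by future directed vectors of $\mathbb{R}^{3,1}$. The
point $v_{i+1}$ lies between $v_i$ and $p_i$. So, whatever vectors are chosen for the
$p_i$, we can scale the $v_i$ to get
\begin{equation}\label{e:lambda}
v_{i+1}=p_i+\lambda_iv_i,\qquad\lambda_i>0.
\end{equation}
With $\Lambda=\lambda_1\lambda_2\lambda_3\lambda_4$, going once around the cycle gives
\begin{equation}\label{e:vertices}
(1-\Lambda)v_{i+1}=p_i+\lambda_ip_{i-1}+\lambda_i\lambda_{i-1}p_{i-2}
+\lambda_i\lambda_{i-1}\lambda_{i-2}p_{i-3}.
\end{equation}
The right side is future directed, so $\Lambda<1$. It follows that the $p_i$ form a basis,
and so span an ideal tetrahedron $P$.

Conversely, keep the $p_i$ fixed and take any $\lambda_i>0$ with $\Lambda<1$. Then
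\eqref{e:vertices} defines future timelike vectors satisfying \eqref{e:lambda}. They are
the vertices of a compact tetrahedron $T(\lambda_1,\lambda_2,\lambda_3,\lambda_4)$ with
$v_{i,i+1}=p_i$. By \eqref{e:lambda},
\[
\sum_i t_ip_i=\sum_i h_iv_i,\qquad\text{where }h_i=t_{i-1}-\lambda_it_i,
\]
so this tetrahedron is given by the inequalities $h_i\ge0$, and $F_i=\{h_i=0\}$. (In affine
geometry this is the configuration of Routh's theorem for tetrahedra \cite{LM}.)

\begin{lem}\label{l:signs}
All the tetrahedra $T(\lambda_1,\lambda_2,\lambda_3,\lambda_4)$ have the same orientation.
The directed line $v_2v_4$ depends only on $\lambda_1,\lambda_3$, and the directed line
$v_1v_3$ only on $\lambda_2,\lambda_4$.
\end{lem}

\begin{proof}
By \eqref{e:lambda}, $\det(p_1,\dots,p_4)=(\Lambda-1)\det(v_1,\dots,v_4)$, which proves the
first claim. The span of $v_2$ and $v_4$ is $\{h_1=h_3=0\}$, and it has coordinates
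$t_1,t_3$. The coordinates dual to its basis $(v_2,v_4)$ are
\[
h_2=t_1-\lambda_2\lambda_3t_3,\qquad h_4=t_3-\lambda_4\lambda_1t_1.
\]
This change of coordinates has determinant $1-\Lambda>0$, so the orientation of
$(v_2,v_4)$ does not depend on $\lambda_2,\lambda_4$. Shift the indices to treat $v_1v_3$.
\end{proof}

The permutation $(13)(24)$ preserves the cross-ratio of four points. Hence there is an
orientation preserving involution $\rho$ of $\HH$, a half-turn, with $\rho p_i=p_{i+2}$.
From now on we choose the vectors $p_3,p_4$ to be the images of the vectors $p_1,p_2$ under
$\rho$. Then
\begin{equation}\label{e:rho}
\rho\,T(\lambda_1,\lambda_2,\lambda_3,\lambda_4)=T(\lambda_3,\lambda_4,\lambda_1,\lambda_2),
\end{equation}
with vertex number $i$ going to vertex number $i+2$.

\subsection{Computation of the dihedral angles}
The plane $F_i$ passes through the edge $t_{i-1}=t_i=0$ of $P$. It divides the dihedral
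angle $\omega_i$ of $P$ at this edge into a part $\alpha_i$ next to the face $t_i=0$ and a
part $\beta_i$ next to the face $t_{i-1}=0$. These parts are determined by $\lambda_i$.
Because of the symmetry $\rho$, we have $\omega_{i+2}=\omega_i$, and
$\alpha_{i+2},\beta_{i+2}$ are the same functions of $\lambda_{i+2}$ as $\alpha_i,\beta_i$
are of $\lambda_i$.

\begin{lem}\label{l:angles}
$\theta_{i,i+1}=\alpha_i+\beta_{i+1}$ and $s-\theta_{i,i+1}=\beta_i+\alpha_{i+1}$.
\end{lem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[gray!20] (2.6,1.1)--(6,0)--(4.629,1.958)--cycle;
\draw (0,0) node[left]{$A$}--(6,0) node[right]{$B$}--(3.2,4) node[above]{$C$}--cycle;
\draw[thick] (0,0)--(4.629,1.958) node[right]{$F_i$};
\draw[thick] (6,0)--(1.234,1.542) node[left]{$F_{i+1}$};
\node[above] at (2.6,1.15) {$X$};
\node at (1.25,0.22) {\small$\alpha_i$};
\node at (3.9,0.27) {\small$\beta_{i+1}$};
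\node at (3.8,1.13) {\small$\theta_{i,i+1}$};
\node[below] at (3,0) {\small$t_i=0$};
\node[left] at (2.35,3) {\small$t_{i-1}=0$};
\node[right] at (3.95,3) {\small$t_{i+1}=0$};
\end{tikzpicture}
\caption{The section of $P$ by a small horosphere centered at $p_{i+2}$}
\label{f:link}
\end{figure}

\begin{proof}
A small horosphere centered at $p_{i+2}$ meets $P$ in a Euclidean triangle $ABC$, as in
Figure~\ref{f:link}. It meets $F_i$ and $F_{i+1}$ in lines $AX$ and $BX$, with
$\angle BAX=\alpha_i$ and $\angle ABX=\beta_{i+1}$. Since $h_i>0$ at $B$ and $h_{i+1}>0$ at
$C$, the sector $\{h_i\ge0,\ h_{i+1}\ge0\}$ is an exterior angle of the triangle $ABX$ at
$X$. This gives the first formula. Summing it over $i$ yields
$s=\frac12\sum_j\omega_j=\omega_i+\omega_{i+1}$, and the second formula follows.
\end{proof}

\section{Producing the Regge symmetries by a half-turn}\label{s:regge}

It remains to exchange two of the four parameters.

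\begin{thm}\label{t:main}
Let $T$ be a compact hyperbolic tetrahedron. Then $R(T)$ exists as a compact hyperbolic
tetrahedron, and $2T$ is scissors congruent to $2R(T)$.
\end{thm}

\begin{proof}
Write $T=T(\lambda_1,\lambda_2,\lambda_3,\lambda_4)$, positively oriented, and let
\[
W=T(\lambda_1,\lambda_4,\lambda_3,\lambda_2),
\]
with vertices $w_i$. By \eqref{e:rho}, $W$ shares its first and third half-spaces with $T$,
and its second and fourth with $\rho T$. So $W$ has the same angles $\theta_{13}$ and
$\theta_{24}$ as $T$. The pairs $(\alpha_2,\beta_2)$ and $(\alpha_4,\beta_4)$ have been
exchanged, so by Lemma~\ref{l:angles} the angles of $W$ with indices $12$, $23$, $34$, $41$
are, in this order,
\begin{align*}
\alpha_1+\beta_4&=s-\theta_{41}, & \alpha_4+\beta_3&=s-\theta_{34},\\
\alpha_3+\beta_2&=s-\theta_{23}, & \alpha_2+\beta_1&=s-\theta_{12}.
\end{align*}
Thus $R(T)$ is $W$ with its vertices listed as $(w_1,w_4,w_3,w_2)$.

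By Lemma~\ref{l:signs}, this list is negatively oriented, and $w_{24}=y$ and
$w_{31}=\rho x$. The octahedron $O'(R(T))$ has poles $w_{31},w_{24}$ and equator
$w_{41}w_{34}w_{23}w_{12}=p_4p_3p_2p_1$. Therefore Lemma~\ref{l:reglue} gives
\[
O'(R(T))=-\sum_i[\rho x,y,p_{i+1},p_i]=\sum_i[x,y,p_i,p_{i+1}]=O(T).
\]
Applying this to $R(T)$ in place of $T$ gives $O'(T)=O(R(T))$. By Lemma~\ref{l:double},
\[
2T=O(T)+O'(T)=O'(R(T))+O(R(T))=2R(T)
\]
in $\PP$, and (F1) finishes the proof.
\end{proof}

\begin{cor}
$T$ and $R(T)$ are scissors congruent.
\end{cor}

\begin{proof}
Cancel the factor $2$ by (F2), and apply (F1).
\end{proof}

\begin{cor}
Any two tetrahedra in one orbit of the group of Regge symmetries are scissors congruent.
\end{cor}

\begin{proof}
Each generator in Definition~\ref{d:regge} preserves the scissors congruence class.
\end{proof}

\subsection{Ideal and hyperideal vertices}\label{s:hyper}
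Mohanty notes that her construction also covers hyperideal tetrahedra. In our setting,
leaving the compact case amounts to allowing $\lambda_i\le0$.

Let $\Delta=v_1v_2v_3v_4$ be a Euclidean tetrahedron whose edges all meet the open ball of
the Klein model. Assume that the polar plane of each vertex outside the sphere separates
that vertex from the other three, and that the tips cut off by these planes are disjoint.
Let $T$ be $\Delta$ with the tips removed. We claim that \emph{if $T$ and $R(T)$ are both of
this kind, then they have the same class in $\PP$}. By the compact case, we may assume that
each has a vertex which is not finite. There are three things to check.

\smallskip
\emph{Lemma~\ref{l:double} still holds.}
Formula \eqref{e:corners} and its primed version are identities of functions, with $\Delta$
in place of the term $T$. Their terms at a finite vertex cancel as before. Their terms at
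an ideal vertex $v_i$ vanish, because $p_{i-1}=v_i=p'_i$. At a hyperideal vertex, the terms
are $-K$ and $-K'$, where $K$ and $K'$ are cut from the cone of $\Delta$ at $v_i$ by ideal
triangles. (To read off the sign, replace each ideal point by the other vertex of its
edge.) If $M$ is the tip at $v_i$, this vertex contributes $(M-K)+(M-K')$ to
$O(T)+O'(T)-2T$. The reflection in the polar plane preserves each line through $v_i$ and
exchanges the two ideal triangles. It therefore carries $M-K$ to $-(M-K')$, and the
contribution is zero in $\PP$.

\smallskip
\emph{The coordinates and angles are given by the same formulas.}
Equation \eqref{e:lambda} holds with real $\lambda_i$, and we must show that $\Lambda<1$.
If some $v_{i+1}$ is ideal, then $\lambda_i=0$. Otherwise, since $\Lambda$ does not depend
on the scaling of the vectors, take $\langle v_i,v_i\rangle=\pm1$. The roots of
\[
q(\lambda)=\langle v_{i+1}-\lambda v_i,\ v_{i+1}-\lambda v_i\rangle
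\]
then have product $\pm1$. We have $q'(\lambda_i)>0$, because the line leaves $\HH$ at
$p_i$, and also $q'(0)=-2\langle v_i,v_{i+1}\rangle>0$. So $\lambda_i$ is the root nearer
to $0$, and $|\lambda_i|<1$. Thus $P$ and $\rho$ are defined as in \S\ref{s:coords}. The
proof of Lemma~\ref{l:signs} used only $\Lambda<1$.

For any real parameters with $\Lambda<1$, define the $v_i$ by \eqref{e:vertices}. Let
$\alpha_i\in(0,\pi)$ be the angle of the wedge $\{t_i\ge0,\ h_i\ge0\}$, and let
$\beta_i=\omega_i-\alpha_i$, which may now be negative. Put
$\gamma=\alpha_i+\beta_{i+1}\in(-\pi,2\pi)$. In Figure~\ref{f:link}, the half-planes
$h_i\ge0$ and $h_{i+1}\ge0$ have inward normals $(\sin\alpha_i,-\cos\alpha_i)$ and
$(\sin\beta_{i+1},\cos\beta_{i+1})$. So their boundaries cross when $\sin\gamma\ne0$, and
then $\cos\theta_{i,i+1}=\cos\gamma$. Write the crossing point as $X=av_{i+2}+bp_{i+2}$.
Then $p_{i+2}$ is the forward end of the line $v_{i+2}v_{i+3}$ exactly when $a>0$. By
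\eqref{e:vertices}, $a$ has the sign of $t_{i+1}(X)$, which is the sign of the directed
length $BX=AB\sin\alpha_i/\sin\gamma$. Hence
\begin{equation}\label{e:forward}
p_{i+2}=v_{i+2,i+3}\quad\Longleftrightarrow\quad 0<\alpha_i+\beta_{i+1}<\pi,
\end{equation}
and in that case $\theta_{i,i+1}=\alpha_i+\beta_{i+1}$. In particular,
Lemma~\ref{l:angles} holds for $T$.

\smallskip
\emph{Exchanging $\lambda_2$ and $\lambda_4$ still gives $R(T)$.}
After the exchange, the sums $\alpha_i+\beta_{i+1}$ are dihedral angles of $R(T)$, so they
lie in $(0,\pi)$. The unit normals of the four new half-spaces therefore have the same Gram
matrix as those of $R(T)$. Hence $R(T)$ can be placed so that its vertex vectors are
positive multiples either of $w_1,w_4,w_3,w_2$ or of their negatives. In the second case,
\eqref{e:lambda} would put each vertex $-w_i$ strictly between $p_i$ and the vertex
$-w_{i+1}$. Since the edges meet $\HH$, all the vertices would be finite, which we have
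excluded. So the first case holds, and $w_{i,i+1}=p_i$ by \eqref{e:forward}.

The second paragraph of the proof of Theorem~\ref{t:main} now gives $2T=2R(T)$ in $\PP$,
and the claim follows from (F2). When there are no ideal vertices the truncated tetrahedra
are compact, and (F1) applies as well.

\section{Conclusion}

In the coordinates of \S\ref{s:coords}, the Regge symmetry is the transposition of two
parameters. The equality $2T=2R(T)$ in $\PP$ then follows from the relation \eqref{e:five},
the point reflections in the vertices, and one half-turn for each of the two octahedra.

Two limitations are shared with the earlier proofs. The factor $2$ is removed by the
general theorem (F2), so the request in \cite{DL} for a simple way of doing this division
is not answered here. Also, $\rho$ is defined by points at infinity, so the argument does
not give a dissection in spherical or Euclidean space.

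\end{document}
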